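\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\colim}{colim}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\PI}{\mathbb{P}\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The Brauer Group of the $E(n)$-Local\\ Stable Homotopy Category}
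\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We describe the Brauer group of the $E(n)$-local stable homotopy category at all heights and primes. If $p$ is odd and $2p>n^2+n$, then this group and the Brauer group of Franke's algebraic model are both isomorphic to $\Br(\zz_{(p)})$. For $n=1$ and $p=2$ there are exactly two further summands, each of order two.
\end{abstract}

\section*{Introduction}

Fix a prime $p$. Chromatic homotopy theory approximates the $p$-local stable homotopy category by its Bousfield localisations at the Johnson--Wilson theories $E(n)$. The $n$th of these is the category of modules over a commutative ring spectrum $L_nS^0$. One of the first things to ask about such a category is which of its objects are invertible. Hovey and Sadofsky \cite{HovSad99} showed that for $2p-2>n^2+n$ only the spheres are, while for $n=1$ and $p=2$ the Picard group is $\zz\oplus\zz/2$.

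The Brauer group poses the same question one categorical level higher. For a commutative ring spectrum $T$, the group $\Br(T)$ of Baker, Richter and Szymik \cite{BRS12} consists of the Morita classes of Azumaya $T$-algebras. Equivalently, it consists of the compactly generated $T$-linear categories that are invertible under the tensor product. If $T$ is connective, then every Azumaya algebra is \'etale locally trivial and $\Br(T)$ is given by \'etale cohomology. This is due to To\"en \cite{Toe12} and to Antieau and Gepner \cite{AG14}.

For nonconnective $T$, local triviality can fail. Most calculations have therefore concerned the subgroup of classes that are split by a chosen cover. This is the setting of Gepner and Lawson \cite{GL21} for $KO$, of Antieau, Meier and Stojanoska \cite{AMS22} for $KO$ and $TMF$, and of Mor \cite{Mor23a,Mor23b} for the $K(n)$-local sphere. The classes left out can be numerous, as Hopkins and Lurie \cite{HL17} found for the $K(n)$-local Brauer group of Morava $E$-theory. As far as we know, $\Br(L_nS^0)$ has not been determined for any $n\geq1$. It is the subject of this paper.

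We also treat Franke's algebraic model \cite{Fra96}. Barnes and Roitzheim \cite{BarRoi11} describe the model as the modules over a periodified unit $\PI$, deduce that it has a derived tensor product, and compute its Picard group at height one. We use their description to turn the model into a commutative ring spectrum $F_n$. This ring and $L_nS^0$ have covers with the same Hopf algebroid, and we study their Azumaya algebras by a single argument which uses only what they have in common. The answer is governed by the cohomology of the summands of $\PI$.

For all $n\geq1$ and all $p$ we obtain an isomorphism
\[
\Br(L_nS^0)\cong\Br(\zz_{(p)})\oplus\pi_{-2}\fg .
\]
Here $\fg$ is an explicit spectrum of units, whose layers are given by the $E_2$-term of the $E(n)$-based Adams spectral sequence. If $p$ is odd and $2p>n^2+n$, then the second summand vanishes and
\[
\Br(L_nS^0)\cong\Br(F_n)\cong\Br(\zz_{(p)}).
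\]
This range contains that of Hovey and Sadofsky. For $p>n+1$ and $4p-2>n^2+n$ the second summand is a single $\Ext$ group. For $n=1$ and $p=2$ it is $\zz/2\oplus\zz/2$, so that height one is settled at every prime.

The main difficulty is to show that an arbitrary Azumaya algebra is split by a cover to which descent applies. We use the localisation of periodic complex bordism at the prime ideal $(p,v_1,\dots,v_{n-1})$. Unlike Morava $E$-theory, it has tensor powers whose coefficients are localised polynomial rings. This lets us extend a rational trivialisation, together with its descent datum, across one chromatic layer at a time.

\subsubsection*{Organisation}
Section \ref{azumaya} recalls Azumaya algebras and proves three lemmas on modules over even periodic rings. In Section \ref{models} we introduce the cover, construct $F_n$ and split off the summand $\Br(\zz_{(p)})$.

Sections \ref{residue} and \ref{lifting} take place over a single local ring. We show that the fibre of an Azumaya algebra is central simple, and then lift a simple module from the fibre to the completion.

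In Section \ref{descent} we carry out the induction over the chromatic layers, which embeds the rationally trivial classes in $\pi_{-2}\fg$. Section \ref{generators} shows that for $L_nS^0$ every element of this group arises. We put the results together and evaluate them in Section \ref{brauer}.

\section{Azumaya algebras}\label{azumaya}

In this section we fix our conventions and collect the general facts that we need. Commutative ring spectra are $E_\infty$-rings, algebras are $E_1$-algebras, and a $T$-linear category is a presentable stable $\infty$-category tensored over $\Mod_T$.

\begin{definition}
A $T$-algebra $A$ is \textbf{Azumaya} if it is a compact generator of $\Mod_T$ and the action map $A\otimes_TA^{\op}\to\End_T(A)$ is an equivalence. A \textbf{splitting module} for $A$ is a compact generator $M$ of $\Mod_A$ such that $T\to\End_A(M)$ is an equivalence.
\end{definition}

Thus $A$ is trivial in $\Br(T)$ exactly when it has a splitting module. Two splitting modules $M$ and $M'$ differ by the invertible $T$-module $\Hom_A(M,M')$. We say that $A$ \textbf{splits over} a commutative $T$-algebra $T'$ if $A\otimes_TT'$ is trivial.

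Graded Azumaya algebras over a graded ring are defined in the same way, with finitely generated projective generators and the Koszul sign rule. Over a graded field they are the finite dimensional graded central simple algebras. By a \textbf{matrix algebra} we mean the endomorphism ring of a nonzero finite free graded module.

\begin{theorem}[Antieau--Gepner, Baker--Richter--Szymik, Gepner--Lawson]\label{known}
Let $T$ be a commutative ring spectrum.
\begin{enumerate}
\item A $T$-algebra $A$ is Azumaya if and only if $\Mod_A$ is an invertible $T$-linear category.
\item There are compatible isomorphisms $\Br(S^0_{(p)})\cong\Br(\zz_{(p)})$ and $\Br(H\qq)\cong\Br(\qq)$.
\item A graded Azumaya algebra has no Hochschild cohomology in positive degrees. Every graded Azumaya $\pi_*T$-algebra is the homotopy ring of an Azumaya $T$-algebra.
\end{enumerate}
\end{theorem}

The first two parts are in \cite{AG14}, and the third is in \cite{BRS12} and \cite{GL21}.

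We call $T$ \textbf{even periodic} if $\pi_*T=(\pi_0T)[u^{\pm1}]$ with $|u|=2$. If $x\in\pi_0T$ is not a zero divisor, then $T/x$ is a $T$-algebra by \cite{Ang08}. We fix such a structure whenever we need one, and write $T/(x_1,\dots,x_k)$ for the tensor product of the $T/x_j$. We use Nakayama's lemma in the following form. If $\pi_0T$ is local, $x$ lies in its maximal ideal and $\pi_jN$ is finitely generated, then $\pi_j(N/x)=0$ implies $\pi_jN=0$.

The first lemma is a variant of a theorem of Baker and Richter \cite{BakRic05}.

\begin{lemma}\label{picard}
Let $T$ be even periodic. Suppose that $\pi_0T$ is a localisation of a regular local ring, or of a polynomial ring over $\zz_{(p)}$ in countably many variables. Then every invertible $T$-module is equivalent to $T$ or $\Sigma T$.
\end{lemma}

\begin{proof}
The ring $\pi_0T$ is coherent, so perfect modules have finitely presented homotopy groups. It is a unique factorisation domain, so it has connected spectrum and trivial Picard group. Hence we may assume that it is local.

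Its maximal ideal is then generated by a finite or countable regular sequence $y_1,y_2,\dots$. In the polynomial case this holds because the ring is an increasing union of regular local rings along flat local maps with regular closed fibres. Put $K_k=T/(y_1,\dots,y_k)$ and $K=\colim K_k$. Then $\pi_*K$ is a graded field. If $P$ is invertible, the K\"unneth formula shows that $\pi_*(K\otimes P)$ has dimension one. After suspending $P$, it has a generator in degree zero.

This generator comes from a map of $K_k$-modules $K_k\to K_k\otimes P$ for some $k$. The cofibre $C$ is perfect over $T$ and is annihilated by tensoring with $T/(y_{k+1},y_{k+2},\dots)$. By compactness, the unit map $C\to C/(y_{k+1},\dots,y_l)$ is null for some $l$. Its target is the $T/(y_{k+1},\dots,y_l)$-module induced from $C$, so the target is zero. By Nakayama's lemma $C=0$.

Thus $K_k\otimes P$ has even homotopy. By Nakayama's lemma again, so does $K_j\otimes P$ for $0\leq j\leq k$. The generator therefore lifts to a map $T\to P$. This is an equivalence after tensoring with $K_k$, and hence an equivalence.
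\end{proof}

\begin{lemma}\label{compact}
Let $T$ be even periodic with $\pi_0T$ regular local, and let $A$ be an Azumaya $T$-algebra. Let $T'$ be the quotient of $T$ by a (possibly empty) part of a regular system of parameters. An $A\otimes T'$-module is compact if and only if its homotopy groups are finitely generated over $\pi_0T$.
\end{lemma}

\begin{proof}
Compact modules are perfect over $T$, which gives one implication. Conversely, if $N$ has finitely generated homotopy groups, then it is perfect over $T'$, since $\pi_*T'$ is noetherian of finite global dimension. So $A\otimes N$ is a compact $A\otimes T'$-module. The bimodule $A$ is compact, as it corresponds to $T$ under the Morita equivalence between $T$ and $A\otimes A^{\op}$. Hence $N\simeq A\otimes_AN$ lies in the thick subcategory generated by $(A\otimes A)\otimes_AN\simeq A\otimes N$.
\end{proof}

The last lemma is a form of Beauville--Laszlo gluing.

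\begin{lemma}\label{glue}
Let $T$ be even periodic with $\pi_0T$ regular local, and let $\widehat T$ be its completion at a nonzero element $x$ of the maximal ideal. An Azumaya $T$-algebra which splits over $T[1/x]$ and over $\widehat T$ is trivial.
\end{lemma}

\begin{proof}
Choose splitting modules $M_1$ over $T[1/x]$ and $M_2$ over $\widehat T$. By Lemma \ref{picard}, after suspending $M_1$ there is an equivalence $M_1\otimes_T\widehat T\simeq M_2[1/x]$. Let $M$ be the pullback of $M_1\to M_2[1/x]\leftarrow M_2$. The map $M\otimes_T\widehat T\to M_2$ is an equivalence modulo $x$ and after inverting $x$, so it is an equivalence. As $T\to\widehat T$ is faithfully flat, $M$ has finitely generated homotopy groups, and it is compact by Lemma \ref{compact}. The other conditions on a splitting module can now be checked over $\widehat T$.
\end{proof}

\section{The local sphere and Franke's model}\label{models}

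We now introduce the two ring spectra whose Brauer groups we want, and record the properties that they share. Fix $n\geq1$.

Let $MUP$ be periodic complex bordism. The ring $\pi_0MUP_{(p)}$ is polynomial over $\zz_{(p)}$ on countably many generators, among which we can take $v_1,v_2,\dots$. Put $v_0=p$ and $I_i=(v_0,\dots,v_{i-1})$. Let $R$ be the localisation of $MUP_{(p)}$ at the prime ideal $I_n$. The ring $O=\pi_0R$ is regular local, with regular system of parameters $v_0,\dots,v_{n-1}$. The spectrum $R$ is Landweber exact, and it is $E(n)$-local because $v_n$ is a unit.

Put $\Gamma=\pi_0(R\wedge R)$. By \cite{HovStr05}, the comodules over the Hopf algebroid $(O,\Gamma)$ are equivalent to the evenly graded $E(n)_*E(n)$-comodules. We write $\omega$ for the invertible comodule $\pi_2R$ and
\[
H^{s,2t}=\Ext^s_\Gamma(O,\omega^t)\cong\Ext^{s,2t}_{E(n)_*E(n)}(E(n)_*,E(n)_*).
\]
Rational comodules are just graded vector spaces. In particular, $H^{*,*}\otimes\qq$ is $\qq$ in bidegree $(0,0)$. We also need the following standard results, for which see \cite[Section 5]{HovSad99} and \cite[Section 2]{Pst21}.

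\begin{theorem}[Morava, Hovey--Sadofsky, Franke]\label{vanishing}
The group $H^{s,2t}$ is zero unless $p-1$ divides $t$. If $p>n+1$, then $\Ext^s_\Gamma$ vanishes on all pairs of comodules for $s>n^2+n$.
\end{theorem}

Franke's model consists of the chain complexes of comodules that are periodic of period two up to a twist by $\omega$. Following \cite[Section 2]{BarRoi11}, these are the modules over the commutative monoid
\[
\PI=\bigoplus_{t\in\zz}\omega^t[2t],
\]
and periodification is the functor $\mathbb{P}=\PI\otimes-$. By \cite[Section 6]{BarRoi11} they carry a monoidal model structure whose weak equivalences are the quasi-isomorphisms. If $p>n+1$, then the unit is a compact generator of the resulting symmetric monoidal $\infty$-category \cite[Section 5]{BSS20}. So Franke's model is then $\Mod_{F_n}$, for the commutative ring spectrum $F_n=\End(\PI)$.

From now on, $\bS$ denotes either $L_nS^0$, with $p$ arbitrary, or $F_n$, with $p>n+1$. In the second case we reuse the letter $R$ for the commutative $F_n$-algebra corresponding to $\mathbb{P}\Gamma$. Since $\Gamma$ is flat, the tensor powers of $R$ over $\bS$ have the same homotopy rings and the same structure maps in both cases. In both cases $\bS[1/p]\simeq H\qq$. Also, $\bS$ maps to an even periodic ring with $\pi_0=\zz_p$. For $L_nS^0$ this is $p$-adic $K$-theory, and for $F_n$ the map is given by evaluating comodules on the multiplicative formal group over $\zz_p$.

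A map $T\to C$ of commutative ring spectra is \textbf{descendable} if $T$ lies in the thick tensor ideal generated by $C$. This is equivalent to the map from its fibre to $T$ being tensor nilpotent.

\begin{theorem}[Mathew {\cite[Sections 3 and 4]{Mat16}}]\label{mathew}
Modules and linear categories satisfy descent along descendable maps. Descendable maps are stable under base change and composition, and $T\to C$ is descendable if some composite $T\to C\to C'$ is. A faithfully flat map that is countably presented on homotopy rings is descendable. By a theorem of Hopkins and Ravenel, so is the map from $L_nS^0$ to Morava $E$-theory $E_n$.
\end{theorem}

For $1\leq i\leq n$, let $R_i$ be the localisation of $R$ at $I_i$, so that $R_n=R$.

\begin{lemma}\label{cover}
The rings $R_i$ have the following properties.
\begin{enumerate}
\item Each tensor power of $R_i$ over $\bS$ is even periodic. Its $\pi_0$ is a localisation of a polynomial ring over $\zz_{(p)}$ in countably many variables, and $p$ is a prime element of it.
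\item If $T$ is an even periodic commutative $R$-algebra in which $v_i$ is a unit, then $T\to T\otimes_\bS R_i$ is faithfully flat and descendable. For $\bS=L_nS^0$ the same holds for $T\to T\wedge R$ if $T$ is $KU_{(p)}$, or $E_j$ with $j\leq n$.
\item The map $\bS\to R$ is descendable.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from $\pi_0(MUP\wedge MUP)=(\pi_0MUP)[b_0^{\pm1},b_1,\dots]$. Note that $p$ is not a unit, since the tensor powers map to $R_i$.

The same formula shows that the maps in the second part are flat and countably presented. They are faithful because $\pi_0R_i$ has a point of each height $\leq i$, and formal groups of equal height are isomorphic over a common algebraically closed field.

For $\bS=L_nS^0$ the third part follows, since $\bS\to E_n\to E_n\wedge R$ is descendable and factors through $R$. For $\bS=F_n$, let $\overline\Gamma$ be the flat cokernel of $O\to\Gamma$. The $m$th tensor power of the map $\overline\Gamma[-1]\to O$ is an element of $\Ext^m_\Gamma(\overline\Gamma^{\otimes m},O)$, so it vanishes for $m>n^2+n$. Now apply the monoidal functor $\mathbb{P}$.
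\end{proof}

\begin{definition}
We write $\Br^0(\bS)$ for the kernel of the rationalisation map $\Br(\bS)\to\Br(\qq)$.
\end{definition}

\begin{proposition}\label{summand}
There is an isomorphism $\Br(\bS)\cong\Br(\zz_{(p)})\oplus\Br^0(\bS)$.
\end{proposition}

\begin{proof}
The composite $\Br(S^0_{(p)})\to\Br(\bS)\to\Br(\qq)$ is the inclusion of $\Br(\zz_{(p)})$, which is the kernel of $\Br(\qq)\to\Br(\qq_p)$. So let $A$ be an Azumaya $\bS$-algebra, and write $\pi_*A[1/p]=C\otimes\End(W)$ with $C$ central simple over $\qq$ and $W$ a graded vector space. We have to show that $C$ splits over $\qq_p$.

Let $T$ be a commutative $\bS$-algebra with $\pi_*T=\zz_p[u^{\pm1}]$. A perfect $T$-module is a finite sum of suspensions of $T$ and of modules $T/p^k$. By checking on these summands, we see that taking homotopy groups modulo torsion commutes with tensor products and internal homomorphisms of perfect modules. Hence the quotient $\Lambda$ of $\pi_*(A\otimes T)$ by its torsion is a graded Azumaya $\pi_*T$-algebra.

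In particular $\Lambda/p$ is graded simple, so its degree zero part $\Lambda_0/p$ is a finite semisimple ring. Therefore $\Lambda_0$ is separable over $\zz_p$, which makes it a product of matrix rings over unramified extensions of $\zz_p$. On the other hand, $\Lambda_0[1/p]$ is a product of one or two matrix rings over $C\otimes\qq_p$. So $C\otimes\qq_p$ is split.
\end{proof}

\section{Residue fields}\label{residue}

In this section $T$ is even periodic, $\pi_0T$ is regular local with regular system of parameters $x_1,\dots,x_d$, and $A$ is an Azumaya $T$-algebra. Put
\[
K=T/(x_1,\dots,x_d)\quad\mbox{and}\quad D=\pi_*(A\otimes K).
\]
We want to show that $D$ is a graded Azumaya algebra over the graded field $K_*$. This needs an argument, because the product $\mu$ of $K$ need not be homotopy commutative.

Let $Q_i\colon T/x_i\to\Sigma T\to\Sigma T/x_i$ be the Bockstein. It is a derivation for any product on $T/x_i$, by \cite[Section 3]{Str99}. So we obtain anticommuting derivations $Q_1,\dots,Q_d$ of $K$ and of $D$, each of square zero. The same structure is used in \cite{HL17}. For $I\subseteq\{1,\dots,d\}$, let $Q_I$ be the composite of the $Q_i$ with $i\in I$.

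\begin{lemma}\label{operators}
The $K_*$-algebra $\End_{K_*}(D)$ is generated by the left multiplications, the right multiplications and the $Q_i$.
\end{lemma}

\begin{proof}
By the K\"unneth formula, the maps $\mu\circ(Q_I\otimes Q_J)$ form a $K_*$-basis of $\pi_*\Hom_T(K\otimes K,K)$. So the opposite product on $K$ has the form
\[
\mu^{\op}=\sum_{I,J}c_{IJ}\,\mu\circ(Q_I\otimes Q_J),\qquad c_{IJ}\in K_*.
\]
As $A$ is Azumaya, $A\otimes A^{\op}\otimes K$ is the endomorphism algebra of the right $K$-module $A\otimes K$. Its homotopy ring is therefore $\End_{K_*}(D)$. By the K\"unneth formula, this ring is spanned by products of an element of $\pi_*(A\otimes K)$ and an element $b$ of $\pi_*(A^{\op}\otimes K)$. The former acts by left multiplication. The latter multiplies from the right on $A$ and from the left on $K$. Regarding $b$ as an element of $D$, it thus acts by $y\mapsto\sum\pm c_{IJ}Q_I(y)Q_J(b)$.
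\end{proof}

\begin{lemma}\label{nounit}
No homogeneous unit of $D$ lies in the image of any $Q_i$.
\end{lemma}

\begin{proof}
If $v=Q_i\xi$ is a unit, then $Q_iv=0$ and so $Q_i(\xi v^{-1})=1$. Let $T'$ be the quotient of $T$ by the $x_j$ with $j\neq i$, and put $B=A\otimes T'$. Then $D=\pi_*(B/x_i)$, and $Q_i$ is the boundary map to $\pi_*B$ followed by reduction. So there is an element $b\in\pi_0B$ with $x_ib=0$ and $b\equiv1$ modulo $x_i$. Since $\pi_0B$ is finite over $\pi_0T$, the element $b$ is a unit. Hence $A\otimes T'[1/x_i]=0$. This is impossible, as $A$ generates $\Mod_T$ and $T'[1/x_i]\neq0$.
\end{proof}

The next proof adapts an argument from Block's theory of differentiably simple rings \cite{Blo69}.

\begin{proposition}\label{simple}
The algebra $D$ is graded central simple over $K_*$.
\end{proposition}

\begin{proof}
Note that $D\neq0$, since $A$ generates $\Mod_T$. By Lemma \ref{operators}, a proper homogeneous two-sided ideal that is stable under all $Q_i$ is zero.

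Let $\fa$ be a maximal homogeneous two-sided ideal. The elements $y$ with $Q_Iy\in\fa$ for all $I$ form a proper ideal which is stable under all $Q_i$. By the Leibniz rule it contains $\fa^{d+1}$, so $\fa$ is nilpotent. The Leibniz rule also shows that $\fa+Q_i\fa$ is a two-sided ideal. If it contained $1$, then $Q_i\fa$ would contain a unit, contradicting Lemma \ref{nounit}. So $\fa$ is stable under all $Q_i$, and hence $\fa=0$.

Now let $z$ be a homogeneous element of the graded centre. Then $Q_iz$ is also in the graded centre, so it is zero or a unit. By Lemma \ref{nounit} it is zero. Multiplication by $z$ therefore commutes, in the graded sense, with all the generators in Lemma \ref{operators}. So $z\in K_*$.
\end{proof}

\section{Lifting simple modules}\label{lifting}

We keep the notation of Section \ref{residue} and assume in addition that $\pi_0T$ is complete. Our aim is to lift a simple $D$-module to a splitting module, one parameter at a time. For $0\leq i\leq d$ put
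\[
O_i=\pi_0T/(x_{i+1},\dots,x_d)\quad\mbox{and}\quad A_i=A\otimes T/(x_{i+1},\dots,x_d).
\]

\begin{definition}
An $A_i$-module $M$ is \textbf{basic} if it is a compact generator and the unit map identifies $\pi_*\End_{A_i}(M)$ with $O_i[u^{\pm1}]$.
\end{definition}

A basic $A_d$-module is a splitting module. If $D$ is a matrix algebra, then an idempotent of rank one cuts out a basic $A_0$-module.

Fix $i\geq1$ and a basic $A_{i-1}$-module $M$. We abbreviate
\[
x=x_i,\quad B=A_i,\quad\overline B=A_{i-1}=B\otimes T/x,\quad\Bbbk=O_{i-1}[u^{\pm1}],\quad\fp=(x_i,\dots,x_d).
\]
Let $Y$ be $M$ regarded as a $B$-module. It is compact. For a $B$-module $N$, put $h(N)=\pi_*\Hom_B(Y,N)$. This is a $\Bbbk$-module, and it is finitely generated if $N$ is compact. The $T/x$-module $\Hom_T(T/x,T)$ is free on a generator of degree $-1$. So adjunction gives
\begin{equation}\label{adjunction}
h(N)\cong\pi_*\Hom_{\overline B}(M,\Sigma^{-1}\overline B\otimes_BN).
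\end{equation}
In particular, $h(N)=0$ if and only if $N/x=0$.

\begin{lemma}\label{first}
The $\Bbbk$-module $h(Y)$ is free on the identity and a class $q$ of degree $-1$.
\end{lemma}

\begin{proof}
We first show that the fibre $J$ of the product $T/x\otimes T/x\to T/x$ is equivalent to $\Sigma T/x$ as a bimodule. The homotopy of $T/x\otimes(T/x)^{\op}$ is free over $\pi_*T/x$ on $1$ and a class $\epsilon$ of degree one. For parity reasons $\epsilon$ acts as zero on $\pi_*(T/x)$, so $\epsilon^2=0$. Thus $\pi_*J\cong\pi_*\Sigma T/x$ as modules over an exterior algebra. The universal coefficient spectral sequence for bimodule maps $\Sigma T/x\to J$ is concentrated in even total degrees. So it collapses, and the isomorphism is realised.

Tensoring with $M$ over $T/x$ gives a cofibre sequence of $\overline B$-modules $\Sigma M\to\overline B\otimes_BY\to M$. Mapping it to $M$ gives a fibre sequence
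\[
\End_{\overline B}(M)\longrightarrow\End_B(Y)\longrightarrow\Sigma^{-1}\End_{\overline B}(M),
\]
whose connecting map is multiplication by some $w\in\Bbbk_{-2}$. If $w\neq0$, then an element of $\pi_0T$ outside $\fp$ annihilates the identity of $Y$, and so $M_\fp=0$. This contradicts $\pi_*\End_{\overline B}(M)_\fp=\Bbbk_\fp\neq0$. Hence $w=0$.
\end{proof}

We next build the modules that would be the reductions of a lift of $M$ modulo the powers of $x$.

\begin{lemma}\label{tower}
There are compact $B$-modules $Y=Y_1\to Y_2\to\cdots$ with the following properties. The $\Bbbk$-module $h(Y_k)$ is free on the composite $\iota_k\colon Y\to Y_k$ and a class $q_k\colon\Sigma^{-1}Y\to Y_k$, and $Y_{k+1}$ is the cofibre of $q_k$.
\end{lemma}

\begin{proof}
Take $q_1=q$. Suppose that $Y_j$ and $q_j$ have been constructed for $j\leq k$, and let $Y_{k+1}$ be the cofibre of $q_k$. By parity, $q_kq=w\iota_k$ for some $w\in\Bbbk_{-2}$. The map $h(\Sigma^{-1}Y)\to h(Y_k)$ sends the two basis elements to $q_k$ and $\pm w\iota_k$. If $w=0$, then the long exact sequence shows that $h(Y_{k+1})$ has the required form.

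Suppose that $w\ne0$, and localise at $\fp$. Then $\Bbbk_\fp$ is a graded field and $h(Y_{k+1})_\fp=0$. So $(Y_{k+1})_\fp=0$ by Nakayama's lemma. Consider the compact $B_\fp$-modules $N$ with $N[1/x]\neq0$. The module $B_\fp$ is one of them, because $A$ generates $\Mod_T$. Choose one for which the dimension of $h(N)$ over $\Bbbk_\fp$ is minimal. This dimension is positive by Nakayama's lemma, so after suspending $N$ there is a nonzero map $a\colon Y\to N$.

The map $a$ cannot extend over $Y_{k+1}$. So for some $j\leq k$ it has an extension $f\colon Y_j\to N$ with $fq_j\neq0$. The elements $f\iota_j=a$ and $fq_j$ are nonzero and have opposite parity. Therefore $h(Y_j)_\fp\to h(N)$ is injective, and the cofibre $N'$ of $(Y_j)_\fp\to N$ satisfies $\dim h(N')=\dim h(N)-2$. But $N'[1/x]\simeq N[1/x]\neq0$, which contradicts minimality.
\end{proof}

\begin{proposition}\label{lift}
If $D$ is a matrix algebra, then $A$ is trivial.
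\end{proposition}

\begin{proof}
By induction it suffices to construct a basic $B$-module from $M$. Let $Z=\colim Y_k$, so that $h(Z)$ is free on the map $Y\to Z$. Let $\widetilde M$ be the $x$-completion of $\Sigma^{-1}Z$. Since $M$ is a generator, (\ref{adjunction}) gives
\[
\overline B\otimes_B\widetilde M\simeq\Sigma^{-1}\overline B\otimes_BZ\simeq M.
\]
The homotopy groups of $\widetilde M$ are derived $x$-complete, and they are finitely generated modulo $x$. As $\pi_0T$ is complete, they are finitely generated. So $\widetilde M$ is compact by Lemma \ref{compact}.

Put $\mathcal E=\End_B(\widetilde M)$, so that $\mathcal E/x\simeq\End_{\overline B}(M)$. By Nakayama's lemma, $\mathcal E$ has even homotopy and $\pi_0\mathcal E$ is a quotient of $\pi_0T$. Further, $x$ is not a zero divisor in $\pi_0\mathcal E$, and $\pi_0\mathcal E/x=O_{i-1}$. So $\pi_0\mathcal E$ is a regular local ring of dimension $i$. For $j>i$ the element $x_j$ is nilpotent in it, because $\widetilde M$ is compact and $B[1/x_j]=0$. Hence these $x_j$ vanish and $\pi_0\mathcal E=O_i$.

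It remains to see that $\widetilde M$ generates. The $\mathcal E$-module $\Hom_B(\widetilde M,B)$ has finitely generated homotopy groups, so it is perfect. Thus the cofibre $C$ of
\[
\widetilde M\otimes_{\mathcal E}\Hom_B(\widetilde M,B)\longrightarrow B
\]
is compact, and $\Hom_B(\widetilde M,C)=0$. Since $\widetilde M/x\simeq Y$, we get $h(C)=0$. So $C/x=0$, and hence $C=0$.
\end{proof}

\begin{corollary}\label{complete}
Suppose that $p\neq0$ in $\pi_0T$. If $A$ splits over $T[1/p]$, then $A$ is trivial.
\end{corollary}

\begin{proof}
By Proposition \ref{simple}, $D^{\op}$ is a graded Azumaya $K_*$-algebra. The obstructions to lifting it modulo the powers of the maximal ideal lie in its third Hochschild cohomology, so they vanish. In the limit we obtain a graded algebra $\Lambda$, free over $\pi_*T$, which is Azumaya by Nakayama's lemma. Let $A'$ be an Azumaya $T$-algebra with $\pi_*A'=\Lambda$. Then
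\[
\pi_*(A\otimes A'\otimes K)\cong D\otimes_{K_*}D^{\op}
\]
is a matrix algebra, so $A\otimes A'$ is trivial by Proposition \ref{lift}. Thus $A'$ also splits over $T[1/p]$, and $\Lambda$ becomes a matrix algebra over the fraction field of $O_d$.

We now specialise, using the classical lattice argument. Let $V$ be the discrete valuation ring obtained by localising $O_i$ at $(x_i)$. Suppose that $\Lambda$ becomes a matrix algebra $\End(W)$ over the fraction field of $V$. Choose a graded lattice $W^0$ in $W$ that is stable under $\Lambda\otimes V$. The map $\Lambda\otimes V\to\End(W^0)$ is injective modulo $x_i$, since its source is then simple. The ranks agree, so it is an isomorphism. Hence $\Lambda$ becomes a matrix algebra over the residue field of $V$, which is the fraction field of $O_{i-1}$.

By descending induction on $i$, the algebra $D^{\op}$ is a matrix algebra. So is $D$, and Proposition \ref{lift} applies.
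\end{proof}

\section{Descent}\label{descent}

We return to the ring $\bS$ and show that every class in $\Br^0(\bS)$ can be reached by descent along $\bS\to R$. The framework is that of \cite{MS16}, \cite{GL21} and \cite{Mor23a}.

For a map $T\to C$ of commutative ring spectra, write $C^{[k]}$ for the $(k+1)$-fold tensor power of $C$ over $T$. Let $\widetilde{\Br}(T)$ be the group of all invertible $T$-linear categories. It contains $\Br(T)$.

\begin{definition}
A \textbf{descent datum} over $C$ for an invertible $T$-linear category $\cC$ consists of a trivialisation $M$ of $\cC\otimes_TC$ and an equivalence $\varphi$ between the two base changes of $M$ to $C^{[1]}$. We require $\varphi$ to satisfy the cocycle condition over $C^{[2]}$ up to homotopy.
\end{definition}

For $\cC=\Mod_A$, a trivialisation is the same as a splitting module. If all $C^{[k]}$ are even periodic, then we put
\[
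\fg(C/T)=\Tot\,\tau_{\geq2}\gl_1(C^{[\bullet]}).
\]
The Postnikov towers of the terms express $\fg(C/T)$ as the limit of a tower with one layer for each $t\geq1$. The homotopy of the $t$th layer in degree $2t-s$ is the cohomology group $H^s(\pi_{2t}C^{[\bullet]})$.

\begin{lemma}\label{beta}
Let $T\to C$ be descendable, with all $C^{[k]}$ even periodic. There is a natural homomorphism
\[
\beta\colon\pi_{-2}\fg(C/T)\longrightarrow\widetilde{\Br}(T),
\]
whose image consists of the categories that admit a descent datum over $C$. It is injective if every descent datum for $\Mod_T$ comes from an invertible $T$-module. If $T\to C$ is faithfully flat, then $\fg(C/T)\simeq\tau_{\geq2}\gl_1T$ and so $\beta=0$.
\end{lemma}

\begin{proof}
Let $\pic$ denote the Picard spectrum. By Theorem \ref{mathew}, $\pi_0\Tot\pic(C^{[\bullet]})$ is the Picard group of $T$, and $\pi_{-1}\Tot\pic(C^{[\bullet]})$ is the subgroup of $\widetilde{\Br}(T)$ split by $C$. As $\pi_1C^{[k]}=0$, there is a fibre sequence
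\[
\Sigma\fg(C/T)\longrightarrow\Tot\pic(C^{[\bullet]})\longrightarrow\Tot\tau_{\leq1}\pic(C^{[\bullet]}).
\]
We define $\beta$ by applying $\pi_{-1}$ to the first map.

A nullhomotopy of the image of $\cC$ in the third term is a point in the totalisation of the fundamental groupoids of the spaces of trivialisations of $\cC\otimes_TC^{[\bullet]}$. This is precisely a descent datum. In the same way, $\pi_0$ of the third term classifies descent data for $\Mod_T$. So the first two claims follow from the long exact sequence. The last follows by applying faithfully flat descent to each layer.
\end{proof}

\begin{proposition}\label{induction}
Let $A$ be an Azumaya $\bS$-algebra that splits over $H\qq$. Then $\Mod_A$ admits a descent datum over $R_i$ for each $1\leq i\leq n$.
\end{proposition}

\begin{proof}
We use induction on $i$. For $0\leq j\leq i$, let $T_j$ be the completion of $R_i$ at $I_j$. So $T_0=R_i$, each $\pi_0T_j$ is regular local, and $T_{j+1}$ is the completion of $T_j$ at $v_j$.

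We claim that $A$ splits over $T=T_j[1/v_j]$ for $j<i$. For $j=0$ this holds because $T$ is rational. For $j\geq1$, the descent datum over $R_j$ gives a descent datum for $A\otimes_\bS T$ over $T\otimes_\bS R_j$. By Lemma \ref{cover} this extension of $T$ is faithfully flat and descendable, so the claim follows from Lemma \ref{beta}.

By Corollary \ref{complete}, $A$ also splits over $T_i$. Applying Lemma \ref{glue} for $j=i-1,\dots,0$ in turn, we obtain a splitting module $M$ over $R_i$.

Let $M_\qq$ be a splitting module over $H\qq$. By Lemma \ref{picard}, after suspending $M$ we can fix an equivalence $M[1/p]\simeq M_\qq\otimes_\bS R_i$. The two base changes of $M$ to $R_i^{[1]}$ differ by an invertible module $P$. Our equivalence gives a generator $\varphi$ of $\pi_0P[1/p]$. It satisfies the cocycle condition rationally, and it restricts to the identity of $M[1/p]$ along the product $R_i^{[1]}\to R_i$.

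By Lemmas \ref{picard} and \ref{cover}, $P$ is free on a generator of degree zero. Since $p$ is a prime element of the domain $\pi_0R_i^{[1]}$, there is an integer $m$ such that $p^m\varphi$ is such a generator. Restricting along the product shows that $p^m$ is a unit of $\pi_0R_i$, so $m=0$. Thus $\varphi$ is an integral equivalence. It still satisfies the cocycle condition, because $\pi_0R_i^{[2]}$ is torsion-free.
\end{proof}

From now on we write $\fg=\fg(R/\bS)$. The homotopy of its $t$th layer in degree $2t-s$ is $H^{s,2t}$. So the layers are the cohomology spectra of the summands $\omega^t[2t]$ of $\PI$ with $t\geq1$.

\begin{theorem}\label{embedding}
The map $\beta\colon\pi_{-2}\fg\to\widetilde{\Br}(\bS)$ is injective. Its image contains $\Br^0(\bS)$ and consists of rationally trivial classes.
\end{theorem}

\begin{proof}
The image contains $\Br^0(\bS)$ by Proposition \ref{induction} for $i=n$. Since $H^{*,2t}\otimes\qq=0$ for $t\geq1$, the spectrum $\fg(R[1/p]/H\qq)$ is contractible. By naturality, the image of $\beta$ is rationally trivial.

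For injectivity, take a descent datum for $\Mod_\bS$. We show that it comes from a suspension of $\bS$. By Lemma \ref{picard}, after suspending it is given by a comodule $J$ that is free of rank one over $O$. Rationally $J$ is a power of $\omega$. So after a further even suspension, $J[1/p]$ has a primitive generator. As $p$ is a prime element of $O$, some multiple of this generator by a power of $p$ generates $J$. Hence $J\cong O$ as a comodule.
\end{proof}

\section{Compact generators}\label{generators}

Descent produces invertible categories, but an Azumaya algebra requires a compact generator. In this section we find one when $\bS=L_nS^0$. As in To\"en's argument \cite{Toe12}, we construct generators on pieces and then assemble them.

A functor is \textbf{strongly continuous} if it has a right adjoint that preserves colimits. We need two facts about dualisable presentable stable $\infty$-categories.

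\begin{theorem}[Efimov \cite{Efi24}]\label{efimov}
Passage to compact objects commutes with filtered colimits of dualisable categories along strongly continuous functors. In a short exact sequence of dualisable categories and strongly continuous functors, the middle term is compactly generated if the outer terms are.
\end{theorem}

\begin{proposition}\label{generator}
For $\bS=L_nS^0$, every category in the image of $\beta$ is the category of modules over an Azumaya algebra.
\end{proposition}

\begin{proof}
Let $\cC$ be such a category. It is dualisable, since it is invertible over $\Mod_\bS$. For $i\leq n$, let $\cC_i$ be its base change to $L_iS^0$, and let $\mathcal M_i$ be the kernel of $\cC_i\to\cC_{i-1}$. So $\mathcal M_i$ is the tensor product of $\cC$ with the $i$th monochromatic category. By Theorem \ref{embedding}, $\cC_0$ is trivial. We first show that $\mathcal M_i$ has a compact generator for $i\geq1$.

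By Lemmas \ref{cover} and \ref{beta}, $\cC$ becomes trivial over $E_i$. Let $F$ be the endomorphism algebra of a finite spectrum of type $i$. For an open normal subgroup $U$ of the extended Morava stabiliser group, put $B_U=F\wedge E_i^{hU}$. By \cite{DH04} we have $\colim_UB_U\simeq F\wedge E_i$. Therefore
\[
\colim_U\ \cC\otimes_\bS\Mod_{B_U}\simeq\Mod_{F\wedge E_i}.
\]
By Theorem \ref{efimov}, there is a nonzero compact object in $\cC\otimes_\bS\Mod_{B_U}$ for some $U$.

The ring $E_i^{hU}$ is a finite Galois extension of the $K(i)$-local sphere, so it is $K(i)$-locally dualisable \cite{Rog08}. Hence $B_U$ is a compact $L_iS^0$-module, by \cite[Section 8]{HovStr99}. It follows that the forgetful functor $\cC\otimes_\bS\Mod_{B_U}\to\cC_i$ preserves compact objects. We obtain a nonzero compact object $X$ of $\cC_i$, and it lies in $\mathcal M_i$.

The inclusion of the localising subcategory generated by $X$ is $\bS$-linear and strongly continuous. Tensoring it with the inverse of $\cC$ therefore gives a nonzero localising subcategory of the monochromatic category. That category has no proper nonzero localising subcategories \cite[Theorem 7.5]{HovStr99}. So $X$ generates $\mathcal M_i$.

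Now suppose that $\cC_{i-1}$ has a compact generator $X'$. By Theorem \ref{efimov}, $\cC_i$ is compactly generated. By the Thomason--Neeman localisation theorem, $X'\oplus\Sigma X'$ lifts to a compact object of $\cC_i$. The sum of this lift and $X$ generates $\cC_i$. By induction $\cC=\cC_n$ has a compact generator, and Theorem \ref{known} completes the proof.
\end{proof}

\section{Brauer groups}\label{brauer}

Combining Proposition \ref{summand}, Theorem \ref{embedding} and Proposition \ref{generator} gives our main result.

\begin{theorem}\label{main}
For every prime $p$ and every $n\geq1$ there is an isomorphism
\[
\Br(L_nS^0)\cong\Br(\zz_{(p)})\oplus\pi_{-2}\fg(R/L_nS^0).
\]
For $p>n+1$, the Brauer group of Franke's model is the direct sum of $\Br(\zz_{(p)})$ and a subgroup of $\pi_{-2}\fg(R/F_n)$.
\end{theorem}

By class field theory, $\Br(\zz_{(p)})$ is the kernel of the sum map
\[
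\tfrac12\zz/\zz\oplus\bigoplus_{\ell\neq p}\qq/\zz\longrightarrow\qq/\zz,
\]
where $\ell$ runs over the primes. At large primes we evaluate the other summand using sparseness, as Hovey and Sadofsky do for the Picard group. The wider range below is the counterpart of Biedermann's extension of their result \cite{Bie07}.

\begin{theorem}\label{large}
If $p>n+1$ and $4p-2>n^2+n$, then
\[
\Br(L_nS^0)\cong\Br(\zz_{(p)})\oplus\Ext^{2p,\,2p-2}_{E(n)_*E(n)}(E(n)_*,E(n)_*).
\]
If $p$ is odd and $2p>n^2+n$, then
\[
\Br(L_nS^0)\cong\Br(F_n)\cong\Br(\zz_{(p)}).
\]
\end{theorem}

\begin{proof}
Let $\bS$ be either ring, with $p>n+1$. By Theorem \ref{vanishing}, the $t$th layer of $\fg$ is contractible unless $p-1$ divides $t$, and its homotopy lies in degrees at least $2t-n^2-n$. So $\fg$ maps to the layer $t=p-1$, with a fibre whose homotopy lies in degrees at least $4p-4-n^2-n$. If $4p-2>n^2+n$, then this number exceeds $-2$, and so $\pi_{-2}\fg\cong H^{2p,2p-2}$.

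If $p$ is odd and $2p>n^2+n$, then $p>n+1$ and $H^{2p,2p-2}=0$. Both claims now follow from Theorem \ref{main}.
\end{proof}

This covers height one at all odd primes and height two at all $p\geq5$. We finish with the remaining case of height one. Part of the calculation is a truncated form of those for $KO$ in \cite{MS16} and \cite{GL21}.

\begin{theorem}\label{two}
At the prime $2$ there is an isomorphism
\[
\Br(L_1S^0)\cong\Br(\zz_{(2)})\oplus\zz/2\oplus\zz/2.
\]
\end{theorem}

\begin{proof}
Write $KU$ for $KU_{(2)}$. By Snaith's theorem \cite{Sna79}, this is the $2$-localisation of $\Sigma^\infty_+K(\zz_{(2)},2)$ with the Bott class inverted. So the group $G=\{\pm1\}\times3^{\zz}$ acts on it by maps of commutative ring spectra, and there is an equivariant map $\Sigma^2H\zz_{(2)}\to\gl_1KU$ which is an isomorphism on $\pi_2$. This gives an equivariant splitting
\[
\tau_{\geq2}\gl_1KU\simeq\Sigma^2H(\pi_2KU)\oplus\tau_{\geq4}\gl_1KU.
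\]

By Lemmas \ref{cover} and \ref{beta}, base change to $KU$ gives a map $\fg\to(\tau_{\geq2}\gl_1KU)^{hG}$. On the $t$th layer it induces $H^{s,2t}\to H^s(G;\pi_{2t}KU)$, which is an isomorphism for $t\geq1$. Indeed, with rational coefficients both sides vanish. With coefficients in $\omega^t/2^\infty$ both sides are the continuous cohomology of $\zz_2^\times$, by Morava's change of rings theorem and because $G$ has $2$-completion $\zz_2^\times$. Hence the map is an equivalence, and
\[
\pi_{-2}\fg\cong H^4(G;\pi_2KU)\oplus\pi_{-2}(\tau_{\geq4}\gl_1KU)^{hG}.
\]
The element $3$ acts on $\pi_2KU=\zz_{(2)}$ by multiplication by $3$. So the first summand is $H^3(\{\pm1\};\zz/2)=\zz/2$.

For the second, put $\mathfrak k=(\tau_{\geq4}\gl_1KU)^{h\{\pm1\}}$. The $E_2$-term of its homotopy fixed point spectral sequence is the part of $\zz_{(2)}[\eta,u^{\pm2}]/(2\eta)$ spanned by the classes $\eta^au^{2b}$ with $t=a+2b\geq2$. Such a class has filtration $a$ and total degree $a+4b$. There are natural equivalences $\tau_{[m,2m-1]}\gl_1T\simeq\tau_{[m,2m-1]}T$ for $m\geq2$, by \cite[Section 5.2]{MS16}. Taking $m=2t\geq4$, we see that $d_3$ is the same as in the spectral sequence for $KO$:
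\[
d_3(\eta^au^{2b})=b\,\eta^{a+3}u^{2b-2}.
\]
In negative total degree every class has $a\geq5$. Those with $b$ odd support a differential, and those with $b$ even and $t\geq3$ are boundaries. So in total degrees $-1$, $-2$ and $-3$ the only class that survives to $E_4$ is $\eta^6u^{-4}$, in degree $-2$. The groups in positive filtration are finite, so the spectral sequence converges completely. Hence $\pi_{-1}\mathfrak k=0$ and $\pi_{-2}\mathfrak k=\zz/2$.

The spectrum $(\tau_{\geq4}\gl_1KU)^{hG}$ is the fibre of $\psi^3-1\colon\mathfrak k\to\mathfrak k$. As $\psi^3$ acts trivially on $\zz/2$, the second summand is $\zz/2$ as well.
\end{proof}

So at height one, exotic Brauer classes occur at exactly the prime where exotic invertible spectra occur. The two phenomena have a common source, since the fibre sequence in the proof of Lemma \ref{beta} also shows that the exotic invertible spectra come from $\pi_{-1}\fg$.

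The $E(n)$-local answer differs sharply from the $K(n)$-local ones of \cite{HL17} and \cite{Mor23b}. The reason can be seen in Lemmas \ref{nounit} and \ref{tower} and in Proposition \ref{induction}. Each uses that the algebra is still nonzero away from the closed point, and a $K(n)$-local Azumaya algebra need not have this property.

For $n\geq2$ and $2p\leq n^2+n$, Theorem \ref{main} reduces the Brauer group to a cohomological calculation that we have not carried out. In particular, we do not know whether the $\Ext$ group in Theorem \ref{large} is ever nonzero. The first case is $n=3$ and $p=5$. It would also be interesting to treat $n=2$ and $p=3$, where infinitely many layers of $\fg$ can contribute.

\begin{thebibliography}{HovStr05}

\bibitem[AG14]{AG14} B.~Antieau and D.~Gepner, \emph{Brauer groups and \'etale cohomology in derived algebraic geometry}, Geom. Topol. 18 (2014).

\bibitem[AMS22]{AMS22} B.~Antieau, L.~Meier and V.~Stojanoska, \emph{Picard sheaves, local Brauer groups, and topological modular forms}, arXiv:2210.15743.

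\bibitem[Ang08]{Ang08} V.~Angeltveit, \emph{Topological Hochschild homology and cohomology of $A_\infty$ ring spectra}, Geom. Topol. 12 (2008).

\bibitem[BakRic05]{BakRic05} A.~Baker and B.~Richter, \emph{Invertible modules for commutative $\mathbb S$-algebras with residue fields}, Manuscripta Math. 118 (2005).

\bibitem[BarRoi11]{BarRoi11} D.~Barnes and C.~Roitzheim, \emph{Monoidality of Franke's exotic model}, Adv. Math. 228 (2011).

\bibitem[Bie07]{Bie07} G.~Biedermann, \emph{Interpolation categories for homology theories}, J. Pure Appl. Algebra 208 (2007).

\bibitem[Blo69]{Blo69} R.~E.~Block, \emph{Determination of the differentiably simple rings with a minimal ideal}, Ann. of Math. 90 (1969).

\bibitem[BRS12]{BRS12} A.~Baker, B.~Richter and M.~Szymik, \emph{Brauer groups for commutative $S$-algebras}, J. Pure Appl. Algebra 216 (2012).

\bibitem[BSS20]{BSS20} T.~Barthel, T.~Schlank and N.~Stapleton, \emph{Chromatic homotopy theory is asymptotically algebraic}, Invent. Math. 220 (2020).

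\bibitem[DH04]{DH04} E.~Devinatz and M.~Hopkins, \emph{Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups}, Topology 43 (2004).

\bibitem[Efi24]{Efi24} A.~I.~Efimov, \emph{$K$-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[Fra96]{Fra96} J.~Franke, \emph{Uniqueness theorems for certain triangulated categories possessing an Adams spectral sequence}, preprint, 1996.

\bibitem[GL21]{GL21} D.~Gepner and T.~Lawson, \emph{Brauer groups and Galois cohomology of commutative ring spectra}, Compos. Math. 157 (2021).

\bibitem[HL17]{HL17} M.~Hopkins and J.~Lurie, \emph{On Brauer groups of Lubin--Tate spectra I}, preprint, 2017.

\bibitem[HovSad99]{HovSad99} M.~Hovey and H.~Sadofsky, \emph{Invertible spectra in the $E(n)$-local stable homotopy category}, J. London Math. Soc. 60 (1999).

\bibitem[HovStr99]{HovStr99} M.~Hovey and N.~Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. 139 (1999), no.~666.

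\bibitem[HovStr05]{HovStr05} M.~Hovey and N.~Strickland, \emph{Comodules and Landweber exact homology theories}, Adv. Math. 192 (2005).

\bibitem[Mat16]{Mat16} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016).

\bibitem[Mor23a]{Mor23a} I.~Mor, \emph{Picard and Brauer groups of $K(n)$-local spectra via profinite Galois descent}, arXiv:2306.05393.

\bibitem[Mor23b]{Mor23b} I.~Mor, \emph{The relative Brauer group of $K(1)$-local spectra}, arXiv:2310.07628.

\bibitem[MS16]{MS16} A.~Mathew and V.~Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. 20 (2016).

\bibitem[Pst21]{Pst21} P.~Pstr\k{a}gowski, \emph{Chromatic homotopy theory is algebraic when $p>n^2+n+1$}, Adv. Math. 391 (2021).

\bibitem[Rog08]{Rog08} J.~Rognes, \emph{Galois extensions of structured ring spectra. Stably dualizable groups}, Mem. Amer. Math. Soc. 192 (2008), no.~898.

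\bibitem[Sna79]{Sna79} V.~Snaith, \emph{Algebraic cobordism and $K$-theory}, Mem. Amer. Math. Soc. 21 (1979), no.~221.

\bibitem[Str99]{Str99} N.~Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem[To\"e12]{Toe12} B.~To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. 189 (2012).

\end{thebibliography}

\end{document}
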